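# A short proof of the Cannon–Conner theorem on codiscrete subsets of the 2-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannon and Conner determined when the complement of a discrete subset of the 2-sphere has the homotopy type of a space of dimension at most 1. We give a short, self-contained proof of their theorem. The required deformation is a sequence of finger moves, performed in finite batches. Coloring a cubical grid bounds the displacement caused by a batch, however many moves it contains, and the deformation then converges by comparison with a geometric series.

## 1. Introduction.

Let $D$ be a subset of the 2-sphere $\mathbf S^2$ in which every point is isolated. The complement $X=\mathbf S^2\setminus D$ is called *codiscrete*, and the compact set $B=\operatorname{cl}(D)\setminus D\subset X$ is its *bad set*. Following [1], we call a set *punctured* if it meets $D$. Our purpose is to give a simple proof of the following theorem.

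**Characterization Theorem 1.1 (Cannon–Conner [1]).** *The codiscrete set $X$ is homotopy equivalent to a Hausdorff space of covering dimension at most $1$ if and only if both of the following hold.*

*(1) Each component of $\mathbf S^2\setminus B$ is punctured.*

*(2) For each closed disk $E\subset\mathbf S^2$, the unpunctured components of $E\setminus B$ form a null family.*

*In that case $X$ has a strong deformation retraction onto a compact set of dimension at most $1$.*

[A family is *null* if, for each $\epsilon>0$, only finitely many of its members have diameter $\ge\epsilon$. A *closed disk* is any set homeomorphic to the closed unit disk.]

Every planar Peano continuum has the homotopy type of a codiscrete set [1, Theorem 1.2], so the theorem also applies to these continua. For example, a Sierpiński curve with one hole filled, shown in [2] not to be homotopically 1-dimensional, violates (1). Conner and Kent [3] used the theorem to prove that the fundamental group of a planar Peano continuum determines its homotopy dimension. They derive (1) and (2) from a hypothesis on the fundamental group, and they quote sufficiency from [1].

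Sufficiency is the hard half, and the only earlier proof that I know is the original one. It tiles $\mathbf S^2\setminus B$ by a null sequence of punctured "Peano domains" and retracts each tile separately. The theory of those domains rests on the boundary extension of Riemann maps, Moore's decomposition theorem, and an induction over cellulations. The tiling requires a second induction, in which (1) and (2) must be reestablished for a new open set at every stage.

The proof below needs no tiling and no theory of domains. Conditions (1) and (2) are applied only to the original set $B$, where they supply a finite set of target points at each scale. We enlarge the punctures until they swallow the targets. The main new point is Batch Lemma 4.2, which does this with a displacement independent of the number of targets.

Several ideas come from earlier work. Growing thickened arcs out of the punctures with the help of a grid is from [1]. So is the plan for necessity: the bad set cannot move, and the sphere cannot be deformed off a point. Our version of that argument treats an arbitrary disk directly, without the reduction to annuli used in [1] and [3]. Net Lemma 4.1 is a relative form of Sierpiński's property S [6]. Adding successive finite families of ever shorter arcs is a familiar construction; compare Ward [7] and Fabel [4]. Finger moves and grid colorings are standard devices. No result of [1] is assumed.

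## 2. Basic ideas and tools.

We regard $\mathbf S^2$ as the unit sphere in $\mathbf R^3$, with the Euclidean distance. We write $I=[0,1]$, $\operatorname{Fr}K$ for the frontier of $K$ in $\mathbf S^2$, and $\partial E$ for the boundary circle of a disk $E$. The *track* of a point $x$ under a homotopy $H$ is $H(\{x\}\times I)$.

Besides winding numbers, Tietze's theorem, invariance of domain, and the noncontractibility of $\mathbf S^2$, we use four textbook facts.

(a) Every sequence of continua in $\mathbf S^2$ has a subsequence converging to a continuum in the Hausdorff metric.

(b) Two paths in a closed disk that join interlaced pairs of boundary points must meet.

(c) The homeomorphisms of a connected surface, with or without boundary, act transitively on its interior.

(d) A compact subset of $\mathbf S^2$ with empty interior has covering dimension at most $1$ [5, Theorem IV 3 and Chapter V].

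Our first tool says that **the bad set cannot move**. It is the codiscrete case of [1, Theorem 2.1].

**Rigidity Lemma 2.1.** *If $H:X\times I\to X$ is a homotopy with $H_0=\mathrm{id}$, then $H_t(b)=b$ for all $b\in B$ and $t\in I$.*

**Proof.** Suppose that $H_t(b)\ne b$. Take a point of $D$ as the point at infinity, so that $X\subset\mathbf R^2$. Choose disjoint open round disks $N\ni b$ and $N'\ni H_t(b)$ in the plane with $H_t(N\cap X)\subset N'$. The disk $N$ contains a point $p\in D$, and a small circle $J$ about $p$ lies in $N\cap X$. The loop $J$ winds once about $p$. The loop $H_t|J$ lies in $N'$, so it has winding number $0$ about $p$. But these loops are homotopic in $X\subset\mathbf R^2\setminus\{p\}$, a contradiction. ∎

Our second tool says that **when a set is deformed through a 1-dimensional space, its frontier sweeps over all of it**.

**Sweeping Lemma 2.2.** *Let $K\subset\mathbf S^2$ be compact, and let $Y$ be a Hausdorff space of covering dimension at most $1$. Suppose that $H:K\times I\to\mathbf S^2$ is a homotopy from the inclusion to a composite of maps $f:K\to Y$ and $g:Y\to\mathbf S^2$. Then $K\subset H(\operatorname{Fr}K\times I)$.*

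**Proof.** Suppose that $z\in K$ lies outside the compact set $H(\operatorname{Fr}K\times I)$. In particular, $z\notin\operatorname{Fr}K$. Replacing $Y$ by its closed subset $f(K)$, we may assume that $Y$ is compact.

We first move $g$ off $z$. Cover $Y$ by finitely many nonempty open sets $V_i$ such that each $g(V_i)$ is small and no three of the $V_i$ have a common point. Let $\{\lambda_i\}$ be a subordinate partition of unity. Choose points $a_i\in\mathbf S^2\setminus\{\pm z\}$ near $g(V_i)$, no two on a great circle through $z$, and set
$$g'=\frac{\sum_i\lambda_i a_i}{\left|\sum_i\lambda_i a_i\right|}.$$
This map can be made as close to $g$ as we wish. It misses $z$, since each of its values is some $a_i$ or lies on the short arc between two of them.

Follow $H$ by the homotopy along shortest arcs from $gf$ to $g'f$. If $g'$ is close enough to $g$, the result is a homotopy $G:K\times I\to\mathbf S^2$ that starts at the inclusion and satisfies
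$$z\notin G(K\times\{1\})\cup G(\operatorname{Fr}K\times I).$$

Put $K'=\operatorname{cl}(\mathbf S^2\setminus K)$. Then $K\cap K'=\operatorname{Fr}K$ and $z\notin K'$. The inclusion on $K'\times\{0\}$ and the map $G$ on $\operatorname{Fr}K\times I$ together take values in $\mathbf S^2\setminus\{z\}\cong\mathbf R^2$. By Tietze's theorem they extend to a map $K'\times I\to\mathbf S^2\setminus\{z\}$. This extension and $G$ combine to deform all of $\mathbf S^2$ into $\mathbf S^2\setminus\{z\}$. Thus $\mathbf S^2$ is contractible, a contradiction. ∎

Our third tool is the **finger move**. Call a compact set $Z$ a *core* if $B\subset Z\subset X$ and $Z\setminus B$ is a surface with boundary, not necessarily compact or connected. Write $Z\searrow Z'$ for a strong deformation retraction of $Z$ onto $Z'$. Such a deformation is *supported in* $N$ if at all times it fixes $Z\setminus N$ pointwise and carries $Z\cap N$ into itself.

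**Finger Lemma 2.3.** *Let $Z$ be a core, let $x\in Z$, and let $N$ be open in $\mathbf S^2$. Suppose that some connected subset of $N\setminus B$ contains both $x$ and a point outside $Z$. Then there is a deformation $Z\searrow Z'$, supported in $N$, onto a core $Z'$ that misses $x$.*

**Proof.** Replace $N$ by the component of $N\setminus B$ containing $x$. Then $N$ is connected, misses $B$, and is not contained in $Z$. Let $M$ be the component of $Z\cap N$ containing $x$. It is a connected surface, open in $Z$ and closed in $N$. If it had no boundary, it would be open in $N$ by invariance of domain, and hence equal to $N$. So $M$ has a boundary point.

Consequently $x$ lies in an open subset $P$ of $M$ homeomorphic to the half-plane $\{(u,v):v\ge0\}$. Indeed, this is clear if $x$ is a boundary point of $M$. Otherwise, take any half-plane chart and use (c) to carry one of its interior points to $x$.

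In these coordinates, choose a compactly supported continuous function $\varphi:\mathbf R\to[0,\infty)$ whose graph passes strictly above $x$. Define
$$h_t(u,v)=\bigl(u,\max\{v,\,t\varphi(u)\}\bigr)$$
on $P$, and let $h_t$ be the identity on $Z\setminus P$. All the motion takes place in a compact subset of $P$, so $h$ is continuous. It is a strong deformation retraction onto
$$Z'=Z\setminus\{(u,v)\in P:v<\varphi(u)\}.$$
The deleted set contains $x$, is open in $Z$, and has compact closure in $P$. What remains of $P$ is again homeomorphic to a half-plane. Hence $Z'$ is a core. ∎

## 3. Necessity of the two conditions.

Assume that $H:X\times I\to X$ is a homotopy from the identity to a map that factors through a Hausdorff space of covering dimension at most $1$. By Lemma 2.1, the track of a point of $B$ is that point alone. Lemma 2.2 therefore gives the following statement.

$(*)$ *If $K\subset X$ is compact, then every point of $K\setminus B$ lies on the track of a point of $(\operatorname{Fr}K)\setminus B$.*

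**Proof of (1).** Suppose that $C$ is an unpunctured component of $\mathbf S^2\setminus B$. Then $K=\operatorname{cl}(C)\subset C\cup B\subset X$. Since $C$ is open, $\operatorname{Fr}K\subset B$. This contradicts $(*)$.

**Proof of (2).** Suppose that $C_1,C_2,\ldots$ are distinct unpunctured components of $E\setminus B$, all of diameter $\ge\epsilon>0$. Put $K_i=\operatorname{cl}(C_i)$. The components of $E\setminus B$ are path connected, open in $E$, and closed in $E\setminus B$. Hence
$$K_i\subset C_i\cup B\subset X\qquad\text{and}\qquad(\operatorname{Fr}K_i)\setminus B\subset C_i\cap\partial E .$$
By (a), we may assume that the $K_i$ converge to a continuum $L\subset E$. It has diameter $\ge\epsilon$, so it is infinite. Also $L\subset B$, because each component of $E\setminus B$ is open in $E$ and meets at most one $K_i$.

We claim that every $z\in L$ is the limit of a sequence of points $a_i\in C_i\cap\partial E$. Choose $z_i\in C_i$ with $z_i\to z$. By $(*)$, we can write $z_i=H(a_i,t_i)$ with $a_i\in C_i\cap\partial E$. If a subsequence of $(a_i,t_i)$ converges to $(a,t)$, then $a\in L\subset B$, and so $z=H(a,t)=a$. By compactness, $a_i\to z$, as claimed.

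In particular, $L\subset\partial E$. Choose four points of $L$, and surround them by disjoint open arcs $A_1,A_2,A_3,A_4$ of $\partial E$, numbered in cyclic order. By the claim, $C_i$ meets all four arcs for every large $i$. For such an $i$, a path in $C_i$ joins $A_1$ to $A_3$, and a path in $C_{i+1}$ joins $A_2$ to $A_4$. These paths are disjoint, contrary to (b). ∎

## 4. Sufficiency of the two conditions.

Assume (1) and (2). We shall construct deformations
$$X\searrow Z_0\searrow Z_1\searrow Z_2\searrow\cdots$$
onto cores whose complements become dense. Each stage after the first removes a finite set of points by short finger moves. The danger is that one finger may start at the tip of another, so that many short moves carry some point a long way. We prevent this by choosing the order of the moves.

Put $U=\mathbf S^2\setminus B$. Call a set $A\subset U$ an *$\epsilon$-net* if every point of $U$ lies in a connected subset of $U$ that meets $A$ and has diameter $<\epsilon$. A subset of $U$ containing an $\epsilon$-net is again an $\epsilon$-net. By (1), $D$ is a $3$-net.

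**Step 1. Opening the punctures.** About each $p\in D$, choose a closed round disk $\Delta_p$ whose radius is at most $1$ and at most one third of the distance from $p$ to $\operatorname{cl}(D)\setminus\{p\}$. These disks miss $B$ and are pairwise disjoint. By area, they form a null family. They can therefore accumulate only where their centers do, namely on $B$. It follows that
$$Z_0=\mathbf S^2\setminus\bigcup_{p\in D}\operatorname{int}\Delta_p$$
is a core.

Push each $\Delta_p\setminus\{p\}$ radially onto $\partial\Delta_p$, keeping $Z_0$ fixed. Since the family is null, this homotopy is a uniform limit of homotopies that push only finitely many of the disks. It is thus continuous, and $X\searrow Z_0$.

**Step 2. Choosing finitely many targets.**

**Net Lemma 4.1.** *For each $\epsilon>0$ there is a finite set $F\subset U$ such that $D\cup F$ is an $\epsilon$-net.*

**Proof.** Fix $0<\delta<\min\{\epsilon/4,1/2\}$. Cover $\mathbf S^2$ by finitely many round disks $E_j'$ of radius $\delta$, and let $E_j$ be the concentric closed disks of radius $2\delta$.

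Let $C$ be an unpunctured component of $E_j\setminus B$ that meets $E_j'$. If $C$ missed $\partial E_j$, it would be both open and closed in $U$, and so would be an unpunctured component of $U$, contrary to (1). Hence $\operatorname{diam}C\ge\delta$. By (2), there are only finitely many such $C$ for each $j$. Form $F$ by choosing one point from each.

Any point of $U$ lies in some $E_j'$. Its component in $E_j\setminus B$ meets $D\cup F$ and has diameter at most $4\delta<\epsilon$. ∎

**Step 3. Removing the targets.**

**Batch Lemma 4.2.** *Let $Z$ be a core whose complement is an $\epsilon$-net, and let $F\subset U$ be finite. Then there is a deformation $Z\searrow Z'$ onto a core that misses $F$, in which every track has diameter at most $150\epsilon$.*

**Proof.** Divide $\mathbf R^3$ into closed cubes $Q=\epsilon(k+[0,1]^3)$, where $k\in\mathbf Z^3$. Let $Q^*$ be the open cube with the same center as $Q$ and side $3\epsilon$. Color $Q$ by the residue of $k$ modulo $3$. There are $27$ colors, and distinct cubes of the same color have disjoint enlargements $Q^*$.

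Assign each $x\in F$ to a cube $Q_x$ containing it. By hypothesis, $x$ lies in a connected set $C_x\subset U$ that has diameter $<\epsilon$ and contains a point outside $Z$. Then $C_x\subset Q_x^*$.

Go through the points of $F$ one at a time, finishing each color before beginning the next. If $x$ is still in the current core when its turn comes, remove it by Finger Lemma 2.3 with $N=Q_x^*\cap\mathbf S^2$. The lemma applies because the cores only shrink, so that $C_x$ still contains a point outside the current core. The concatenation of these moves is a deformation $Z\searrow Z'$ onto a core that misses $F$.

The moves of one color are supported in cubes $Q^*$ that are pairwise equal or disjoint. Throughout those moves, therefore, a given point either stays fixed or stays in a single $Q^*$, whose diameter is $3\sqrt3\,\epsilon$. Summing over the colors, each track has diameter at most $27\cdot3\sqrt3\,\epsilon<150\epsilon$. ∎

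**Step 4. Passing to the limit.** Put $\epsilon_n=3\cdot2^{-n}$. The complement of $Z_0$ contains $D$, so it is an $\epsilon_0$-net. Suppose that $Z_n$ is a core whose complement is an $\epsilon_n$-net. Lemma 4.1 gives a finite set $F$ such that $D\cup F$ is an $\epsilon_{n+1}$-net. Lemma 4.2 gives a deformation $Z_n\searrow Z_{n+1}$, with tracks of diameter at most $150\epsilon_n$, onto a core that misses $F$. The complement of $Z_{n+1}$ contains $D\cup F$, so it is an $\epsilon_{n+1}$-net, and the induction continues.

Perform $X\searrow Z_0$ during the time interval $[-1,0]$, and perform $Z_n\searrow Z_{n+1}$ during $[n,n+1]$. We obtain a homotopy $h_t:X\to X$, for $-1\le t<\infty$, that fixes the compact set $Z_\infty=\bigcap_nZ_n$ pointwise. For $t\ge n\ge0$ and $x\in X$,
$$h_t(x)\in Z_n\qquad\text{and}\qquad|h_t(x)-h_n(x)|\le150\sum_{k\ge n}\epsilon_k=300\,\epsilon_n .$$
Thus $h_t$ converges uniformly as $t\to\infty$, and the homotopy extends continuously to $X\times[-1,\infty]$. Since each $Z_n$ is compact, the limit map takes its values in $Z_\infty\subset X$. Hence $X\searrow Z_\infty$.

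Finally, $\mathbf S^2\setminus Z_\infty$ is an $\epsilon_n$-net for every $n$, so its closure contains $U$. It contains $D$, so its closure also contains $B$. Therefore $Z_\infty$ has empty interior, and $\dim Z_\infty\le1$ by (d). This proves Theorem 1.1. ∎
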